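# $\pi^0\to\gamma\gamma$ in a cool pion gas at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the chiral limit, the coupling of a soft neutral pion to two photons is known to decrease at order $T^2$ in the same way as the pion decay constant $f$. We compute the amplitude through order $T^4$ in two-flavor chiral perturbation theory. The product of the coupling and the thermal decay constant contains no logarithm and no new low energy constant: it equals the coefficient of the anomaly times $1-T^2/(6f^2)+T^4/(216f^4)$. At this order the coupling no longer tracks the decay constant. The bath also generates an amplitude for photons of opposite helicity, which vanishes in vacuum and at one loop. We obtain it for any ratio of photon energy to temperature, in terms of the pion dispersion relation.

## I. Introduction

The axial anomaly [1] fixes the coupling $g$ of a massless neutral pion to two real photons in vacuum,

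$$
\mathcal L=g\,\pi^0\,\vec E\cdot\vec B ,\qquad f g=\mathcal C\equiv\frac{e^2N_c}{12\pi^2},\tag{1.1}
$$

where $f$ is the pion decay constant in the chiral limit. A thermal bath leaves the anomaly unchanged [2], but Pisarski, Trueman and Tytgat [3] showed that the Ward identities then no longer determine $g$. At one loop they found

$$
g(T)=(1-\xi)\,g(0),\qquad \xi\equiv\frac{T^2}{12f^2}.\tag{1.2}
$$

The decay constant falls by the same factor, and they left open whether this is a coincidence.

Other thermal calculations with the Wess–Zumino–Witten (WZW) action [4] are also at one loop. They include an early study with massive pions [5] and Manuel's derivation of all of its hard thermal loops [6]. In quark models the amplitude vanishes when chiral symmetry is restored [7], and its zero momentum limit depends on the kinematics [8]. Two loop results exist for the decay in vacuum [9], for thermal pion propagation [10,11], and for thermal correlators of two currents [12]. To our knowledge, however, (1.2) is still the last known term in the low temperature expansion of $g$.

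In this paper we compute the next term. As in [3], we take two massless flavors and photons which do not thermalize. Except in sec. VI, the external momenta are soft, $P\ll T$.

In sec. II we choose fields for which the anomalous vertex reduces to two pieces. One is the isospin current induced by a photon, computed in sec. III. The other is a diagram with three pions, computed in sec. IV. In sec. V we assemble the effective lagrangian and find

$$
f_t(T)\,g(T)=\mathcal C\left(1-\frac{T^2}{6f^2}+\frac{T^4}{216f^4}\right).\tag{1.3}
$$

Here $f_t$ is the temporal decay constant. Inserting its value gives

$$
g(T)=g(0)\left[1-\frac{T^2}{12f^2}-\frac{T^4}{72f^4}\left(\ln\frac{\Lambda}{T}-\frac1{12}\right)\right],\tag{1.4}
$$

where the scale $\Lambda$, given in (C4), is fixed by pion scattering in vacuum. The logarithm enters $f_t$ with the opposite sign, so $g$ is proportional to $f_t$ only at leading order.

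The same order brings a new amplitude. In vacuum and at one loop the two photons must have equal helicities. At two loops, photons of opposite helicity and energies $\omega_1,\omega_2$ couple to an on-shell pion with

$$
\mathcal M_{+-}=g(0)\,\frac{T^4}{108f^4}\,(\omega_1^2-\omega_2^2).\tag{1.5}
$$

In sec. VI we compute this amplitude by a different method, without assuming that the momenta are soft. This extends (1.5) and checks sec. IV. Three appendices contain the frequency sums, the two loop integrals, and the decay constant.

## II. The WZW term for two flavors

We write the chiral field as a unit four-vector,

$$
U_0+iU_3=\sqrt{1-2|\phi|^2/f^2}\;e^{i\theta},\qquad U_1+iU_2=\sqrt2\,\phi/f .\tag{2.1}
$$

Coordinates of this kind have been used for pions in strong magnetic fields [13]. With $V_\mu=eA_\mu$ and $D_\mu=\partial_\mu-iV_\mu$, the euclidean lagrangian and the isospin current are

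$$
\mathcal L_2=|D\phi|^2+\frac{(\partial|\phi|^2)^2}{2(f^2-2|\phi|^2)}+\frac12\left(f^2-2|\phi|^2\right)(\partial\theta)^2,\tag{2.2}
$$

$$
J_\mu=-\frac{\partial\mathcal L_2}{\partial V_\mu}=-i\left(\phi^*D_\mu\phi-\phi\,(D_\mu\phi)^*\right).\tag{2.3}
$$

For two flavors the WZW term couples the isoscalar part of the photon to the baryon current. In real time, up to a conventional overall sign, it is [13]

$$
S_{wzw}=\frac{N_c}{24\pi^2}\int dV\wedge\left(V+\frac{J}{f^2}\right)\wedge d\theta .\tag{2.4}
$$

To compare with appendix A of [3], set $\sqrt2\phi/f=se^{i\chi}$, so that $V+J/f^2=s^2d\chi+(1-s^2)V$. The first term gives the coupling of one photon to the winding number current. The second gives the coupling of two photons to the axial current, which is proportional to $(1-s^2)d\theta$. Gauge invariance fixes their relative weight, and (1.1) fixes the normalization.

Now let $\theta\to\theta+\pi/f$, where $\theta$ is a background field and $\pi$ fluctuates, and write $b=d\theta$. To first order in $S_{wzw}$, the one particle irreducible $\theta VV$ vertex is

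$$
S_{\rm eff}=\frac{N_c}{24\pi^2}\int dV\wedge\left[\left(V+\frac{\langle J\rangle}{f^2}\right)\wedge b+Y\right],\qquad Y=\frac{\langle J\wedge d\pi\rangle}{f^3}.\tag{2.5}
$$

We need $\langle J\rangle$ to first order in $V$, and the irreducible part of $Y$ to first order in both $V$ and $b$. The latter starts at two loops. Both corrections are gauge invariant and involve $\theta$ only through $b$, so they do not alter the anomaly.

At relative order $1/f^4$ there are also one loop graphs with a higher derivative vertex. Those which correct the propagator of $\theta$ are included in appendix C. Those which correct the vertex are of two types.

In the first type, a charged loop joins the WZW vertex to an $O(P^4)$ vertex with one photon. In the chiral limit the only such vertex is proportional to $l_6\,\partial_\mu F_{\mu\nu}J_\nu$ [14]. It gives a relative correction $\sim P^2T^2/f^4$, which vanishes for real photons.

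The second type has one $O(P^6)$ vertex of odd intrinsic parity [15]. By $G$-parity one photon is isoscalar, and it enters this vertex only through its field strength. The vertex also contains $b$, which leaves three derivatives. To produce $T^4$, all three must become the loop momentum $K$. The only such structure with a Levi-Civita tensor is $\widetilde F_{\mu\nu}K_\mu b_\nu K^2$, and it vanishes by the equation of motion.

Thus (2.5) contains the whole soft vertex through order $T^4$.

## III. The induced isospin current

We use imaginary time and $d=3-2\epsilon$ spatial dimensions, with

$$
\int_K=T\sum_{k_0}\int\frac{d^dk}{(2\pi)^d},\qquad I=\int_K\frac1{K^2}=\frac{T^2}{12}+O(\epsilon).\tag{3.1}
$$

The current is $\langle J\rangle=-\Pi V$, where at one loop

$$
\Pi^{(1)}_{\mu\nu}(P)=2I\delta_{\mu\nu}-\int_K\frac{(2K+P)_\mu(2K+P)_\nu}{K^2(K+P)^2}.\tag{3.2}
$$

For soft $P$ this is the usual hard thermal loop [16]. With $v=(1,-i\hat k)$ and $\int_{\hat k}=\int d\Omega/4\pi$,

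$$
\langle J_\mu\rangle\approx4I\int_{\hat k}v_\mu W,\qquad W=P_0\,\frac{v\cdot V}{v\cdot P}-V_0 .\tag{3.3}
$$

We also need (3.2) near the light cone when $P$ is not soft. The vacuum part of its eigenvalues is proportional to $P^2$, up to a logarithm. The thermal part of the transverse eigenvalue is

$$
\Pi_T=2I-2\int\frac{d^3k}{(2\pi)^3}\frac{n_B(k)}{k}\,k_\perp^2\left[\frac1{P^2+2K\cdot P}+\frac1{P^2-2K\cdot P}\right]_{K^2=0},\tag{3.4}
$$

where $n_B$ is the Bose distribution and $\vec k_\perp$ is transverse to $\vec p$. The two terms in brackets cancel at $P^2=0$. The longitudinal eigenvalue is $\Pi_L=(P^2/p^2)\Pi_{00}$, and $\Pi_{00}$ has only a logarithmic collinear singularity. Hence at any fixed $p\ne0$,

$$
\Pi_T=2I+O(P^2\ln P^2),\qquad \Pi_L=O(P^2\ln P^2).\tag{3.5}
$$

At two loops we average the quartic terms of (2.2) over free pions in the field $V$. The term $|\phi|^2(\partial\pi)^2$ gives zero, since $\langle(\partial\pi)^2\rangle=0$. For the other term, let $G=\langle|\phi|^2\rangle$. Then $\langle\phi^*D\phi\rangle=(\partial G+i\langle J\rangle)/2$, and the equation of motion gives $\langle|D\phi|^2\rangle=\partial^2G/2$. By Wick's theorem,

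$$
\left\langle(\partial|\phi|^2)^2\right\rangle=\tfrac32(\partial G)^2+G\,\partial^2G-\tfrac12\langle J\rangle^2 .\tag{3.6}
$$

Charge conjugation implies $G=I+O(V^2)$. To order $V^2$ only the last term survives integration, and it adds $-\int\langle J\rangle^2/(4f^2)$ to the action $\frac12\int V\Pi^{(1)}V$. Therefore $\Pi=\Pi^{(1)}-(\Pi^{(1)})^2/(2f^2)$, and

$$
V+\frac{\langle J\rangle}{f^2}=\left[1-\frac{\Pi^{(1)}}{f^2}+\frac12\left(\frac{\Pi^{(1)}}{f^2}\right)^2\right]V\equiv e\mathcal A .\tag{3.7}
$$

The static limit of $\Pi$ at this order was studied in [12]. For a real photon of any energy, (3.5) gives

$$
\mathcal A=(1-2\xi+2\xi^2)\,A .\tag{3.8}
$$

This explains the coincidence in (1.2). At one loop the vertex is multiplied by $1-2I/f^2$, and by (2.2) so is the kinetic term of $\theta$. Both factors come from the same tadpole, $\langle|\phi|^2\rangle$, so $g\propto f_t^2/f_t$.

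The one loop argument also applies to massive pions. The cancellation in (3.4) still occurs, and the mass term adds no momentum dependence to the one loop self energy. Thus (1.2) holds at $m_\pi\neq0$, as anticipated in [3], with $\xi$ replaced by $f^{-2}\int d^3k\,n_B(E_k)/[(2\pi)^3E_k]$.

## IV. The three pion diagram

At two loops, $Y$ arises from one insertion of

$$
\delta\mathcal L=-\frac2f\,|\phi|^2\,b\cdot\partial\pi .\tag{4.1}
$$

Three pions run from this vertex to $J\wedge d\pi$. The photon attaches either to a charged line or to the term $-2V|\phi|^2$ in $J$.

Let $V$ and $b$ carry momenta $P$ and $Q$, and write $a_{[\mu}c_{\nu]}=a_\mu c_\nu-a_\nu c_\mu$. We define

$$
\Gamma_{\nu\rho}(K)=\int_L\frac{L_\nu L_\rho}{L^2(K+L)^2},\qquad 
\Sigma_{\nu\rho}(Q)=\int_K\frac{\Gamma_{\nu\rho}(K-Q)}{K^2},\qquad 
H_{\mu\nu\rho}(K)=K_{[\mu}\Gamma_{\nu]\rho}(K).\tag{4.2}
$$

Suppose the photon takes one charged line from $K$ to $K+P$, and the neutral line carries $L$. The other charged line then carries $K+L-Q$, and $J\wedge d\pi$ supplies $(2K+P-Q)_{[\mu}L_{\nu]}$. In $2K+P-Q=2(K-Q)+(P+Q)$, the last piece is an exact form and drops out of (2.5). The two charged lines contribute equally, so for all momenta

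$$
Y_{\mu\nu}=\frac{8b_\rho}{f^4}\int_K\frac{V\cdot(2K+P)}{K^2(K+P)^2}\,H_{\mu\nu\rho}(K-Q)-\frac{4}{f^4}\,V_{[\mu}\Sigma_{\nu]\rho}(Q)\,b_\rho .\tag{4.3}
$$

The subdiagram $\Gamma$ diverges on the light cone, but $H$ does not. By (3.2), $4\Gamma_{\nu\rho}=2I\delta_{\nu\rho}-\Pi^{(1)}_{\nu\rho}$ up to a multiple of $K_\nu K_\rho$, which does not contribute to $H$. If $\mathcal P$ projects on the spatial directions transverse to $\vec k$, then

$$
H_{\mu\nu\rho}=\tfrac14K_{[\mu}\Big[(2I-\Pi_T)\,\mathcal P+(2I-\Pi_L)(\delta-\mathcal P)\Big]_{\nu]\rho}.\tag{4.4}
$$

Let $n=(1,\vec0)$. On the light cone,

$$
(\delta-\mathcal P)_{\nu\rho}=\frac{K_\nu n_\rho+n_\nu K_\rho}{k_0}-\frac{K_\nu K_\rho}{k_0^2},
$$

and so (3.5) gives

$$
H_{\mu\nu\rho}(K)=\frac I2\,\frac{K_{[\mu}n_{\nu]}K_\rho}{k_0}+O(K^2\ln K^2).\tag{4.5}
$$

In appendix A we show that, because of (4.5), the soft limit of (4.3) has just two parts.

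The first is the value of $Y$ in constant fields. It is computed in appendix B:

$$
Y_{0j}=-\tfrac83\,\xi^2\,V_0b_j,\qquad Y_{ij}=0 .\tag{4.6}
$$

The second is the Landau damping term, from the pinch between $1/K^2$ and $1/(K+P)^2$. It involves $H$ only on shell, where $K=k_0v$ and $H=\frac12Ik_0\,v_{[\mu}n_{\nu]}v_\rho$. This is linear in $k_0$, like the vertex $2K_\mu=2k_0v_\mu$ in the one loop current. The radial integral is therefore the same as in (3.3). Replacing $2v_\mu$ by $\frac12Iv_{[\mu}n_{\nu]}v_\rho$ in the nonlocal term there, and multiplying by $8b_\rho/f^4$, we obtain

$$
8\xi^2\int_{\hat k}v_{[\mu}n_{\nu]}\,(v\cdot b)\,P_0\frac{v\cdot V}{v\cdot P}.\tag{4.7}
$$

Since $\int_{\hat k}v_iv_j=-\delta_{ij}/3$, the two parts combine into

$$
Y_{\mu\nu}\approx8\xi^2\int_{\hat k}v_{[\mu}n_{\nu]}\,(v\cdot b)\,W .\tag{4.8}
$$

The result is finite. It is also gauge invariant, since $W$ vanishes for $V\propto P$. This is a check, because (4.6) and (4.7) were computed independently.

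## V. $\pi^0\to\gamma\gamma$ to order $T^4$

We continue to real time with $x_0=it$, and define $\mathcal D=\partial_t+\hat k\cdot\vec\nabla$. Then

$$
v\cdot b=-i\mathcal D\theta,\qquad W=ie\,\mathcal D^{-1}(\hat k\cdot\vec E),\qquad v\wedge n=\hat k\cdot d\vec x\wedge dt .
$$

In units of $d^3x\wedge dt$, we have $dV\wedge dV=2e^2\vec E\cdot\vec B$ and $dV\wedge v\wedge n=e\,\hat k\cdot\vec B$. Inserting (3.7) and (4.8) in (2.5) and integrating by parts,

$$
\begin{aligned}
\mathcal L_{\rm eff}={}&\tfrac12f_t^2\,\dot\theta^2-\tfrac12f_s^2\,(\vec\nabla\theta)^2+\frac{\mathcal C}{2}\,\theta\left(\vec E\cdot\vec{\mathcal B}+\vec B\cdot\vec{\mathcal E}\right)\\
&-4\,\mathcal C\,\xi^2\,\theta\int_{\hat k}\mathcal D\left[(\hat k\cdot\vec B)\,\frac1{\mathcal D}\,(\hat k\cdot\vec E)\right].
\end{aligned}\tag{5.1}
$$

Here $\vec{\mathcal E}$ and $\vec{\mathcal B}$ are the fields of the potential $\mathcal A$. The thermal two loop terms omitted from (5.1) are of relative order $PT^3/f^4$, up to logarithms. From appendix C, with $\lambda=\ln(\Lambda/T)$,

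$$
\frac{f_t^2}{f^2}=1-2\xi+4\xi^2\lambda,\qquad \frac{f_s^2}{f^2}=1-2\xi+\tfrac43\xi^2(1-\lambda).\tag{5.2}
$$

The canonically normalized pion field is $f_t\theta$.

Now take two real photons, with $c=\hat p_1\cdot\hat p_2$. As in [3], we go on shell after taking the soft limit. The last term of (5.1) involves $X_{12}+X_{21}$, where

$$
X_{12}=\int_{\hat k}(\hat k\cdot\vec B_1)(\hat k\cdot\vec E_2)\left[1+\frac{\omega_1(1-\hat k\cdot\hat p_1)}{\omega_2(1-\hat k\cdot\hat p_2)}\right].\tag{5.3}
$$

For $\vec E\perp\hat p$ the angular integrals converge:

$$
\int_{\hat k}\frac{\hat k_i\,(\hat k\cdot\vec E)}{1-\hat k\cdot\hat p}=\frac{E_i}2,\qquad
\int_{\hat k}\frac{\hat k_i\hat k_j\,(\hat k\cdot\vec E)}{1-\hat k\cdot\hat p}=\frac{E_i\hat p_j+\hat p_iE_j}{6}.
$$

Thus

$$
X_{12}=\frac13\vec B_1\cdot\vec E_2+\frac{\omega_1}{6\omega_2}\left[(3-c)\,\vec B_1\cdot\vec E_2-(\vec B_1\cdot\hat p_2)(\vec E_2\cdot\hat p_1)\right].\tag{5.4}
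$$

Let the photons move in the $xz$ plane with helicities $h_i$. We take $\vec E_i=\omega_i(\hat y\times\hat p_i-ih_i\hat y)/\sqrt2$, so that $\vec B_i=ih_i\vec E_i$ and

$$
\vec B_1\cdot\vec E_2=\tfrac i2h_1\omega_1\omega_2(c-h_1h_2),\qquad
(\vec B_1\cdot\hat p_2)(\vec E_2\cdot\hat p_1)=-\tfrac i2h_1\omega_1\omega_2(1-c^2).
$$

Using (3.8), and dropping the common phase $-ih_1$, the two independent amplitudes are

$$
\mathcal M_{++}=\frac{\mathcal C}{f_t}\,\omega_1\omega_2(1-c)\left[1-2\xi+\left(2-\frac43\right)\xi^2-\frac23\xi^2\,\frac{\omega_1^2+\omega_2^2}{\omega_1\omega_2}(1-c)\right],\tag{5.5}
$$

$$
\mathcal M_{+-}=\frac{\mathcal C}{f}\,\frac23\,\xi^2\,(1+c)(2-c)\,(\omega_1^2-\omega_2^2).\tag{5.6}
$$

The pion has energy $\omega=\omega_1+\omega_2$, and it is on its mass shell at $c=1+O(\xi^2)$. The vertex (1.1) gives $\mathcal M_{++}=g\,\omega_1\omega_2(1-c)$. The coupling $g(T)$ is thus the coefficient of $\omega_1\omega_2(1-c)$ as $c\to1$:

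$$
f_t\,g(T)=\mathcal C\left(1-2\xi+\tfrac23\xi^2\right).\tag{5.7}
$$

This is (1.3), and it does not depend on how the photons share the energy. In the coefficient $2-\frac43$, the $2$ comes from the induced current and the $-\frac43$ from the three pion diagram.

Combining (5.7) with (5.2),

$$
\frac{g(T)}{g(0)}=1-\xi-\left(2\lambda-\tfrac16\right)\xi^2,\qquad 
\frac{f_t}{f}=1-\xi+\left(2\lambda-\tfrac12\right)\xi^2 .\tag{5.8}
$$

The first relation is (1.4). With the values used in [11], $f\simeq88$ MeV and $\Lambda\simeq2.3$ GeV, the new term in $g$ is about a fifth of the one loop term at $T=50$ MeV. At 100 MeV it is about two thirds.

Setting $c=1$ in (5.6) gives (1.5). On the mass shell this amplitude is of the same order as the usual one. To see this, write the pion dispersion relation as

$$
q^2=\omega^2\left[1+\eta(\omega)\right],\qquad \eta(0)=\frac{f_t^2}{f_s^2}-1=\tfrac{16}3\,\xi^2\left(\lambda-\tfrac14\right).\tag{5.9}
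$$

A soft massless pion is slower than light, so the process allowed for real momenta is the crossed one, $\gamma\to\gamma\pi^0$. Momentum conservation gives $2\omega_1\omega_2(1-c)=-\eta\,\omega^2$. Hence $\mathcal M_{++}$ and $\mathcal M_{+-}$ are both of order $T^4$.

The lagrangian (5.1) also covers other kinematics. For static fields of long wavelength, $\vec{\mathcal E}=(1-4\xi+8\xi^2)\vec E$ and $\vec{\mathcal B}=\vec B$. The coefficient of $\mathcal C\theta\,\vec E\cdot\vec B$ is then $1-2\xi+\frac83\xi^2$. It agrees with (5.7) at one loop, but not at two.

## VI. Collinear photons of any energy

The amplitude $\mathcal M_{+-}$ survives when all three momenta are parallel. We can therefore compute it in a plane wave, without expanding in $\omega/T$.

Let all fields depend only on $\tau=t-z$, with $\vec V$ transverse. Then $b_\mu=\beta u_\mu$, where $u=(1,-i\hat z)$. The first term of (2.5) vanishes, and only the components $u_\mu Y_{\mu j}$ with $j$ transverse contribute.

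The higher derivative vertices of sec. II still drop out. The $l_6$ term vanishes for real photons. A one loop graph with an $O(P^6)$ vertex is the thermal average of a tree amplitude for forward scattering off a pion of momentum $K$. For parallel momenta this amplitude depends on $K$ only through $\omega_i\,u\cdot K$, and by dimensions it is homogeneous of degree two in these variables. It thus equals its own soft limit, which we found to be zero.

Free motion in a plane wave is known exactly [17]. The momenta $k^+=E_k-k_z$ and $\vec k_\perp$ are conserved, so the occupation numbers keep their thermal values. A mode of charge $\pm1$ evolves in $\tau$ with energy $(\vec k_\perp\mp\vec V)^2/(2k^+)$.

Now $Y$ is the linear response of $J\wedge d\pi$ to the vertex (4.1). Commutators vanish at spacelike separation, and for the components we need, neither operator contains a $\tau$ derivative. We may therefore order the response in $\tau$.

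Label the charged lines 1 and 2 and the neutral line 3, with $k^+<0$ for a pion taken from the bath. The three values of $k^+$ sum to zero, as do those of $\vec k_\perp$. The sum of the three energies is then

$$
\Delta=-\frac{\vec\kappa^{\,2}}{2k_1^+k_2^+k_3^+},\qquad \vec\kappa=k_1^+\vec k_{3\perp}-k_3^+\left(\vec k_{1\perp}-\vec V\right).\tag{6.1}
$$

The two vertices are $\kappa_j$ and $\beta k_3^+$, as in (B2), so

$$
u_\mu Y_{\mu j}=\frac4{f^4}\int d\Phi\;k_3^+\,\kappa_j\,a(\tau),\qquad(\Delta-i\partial_\tau)\,a=\beta .\tag{6.2}
$$

The measure $d\Phi$ contains the phase space and the Bose factors. It is independent of $V$ and invariant under rotations about $\hat z$. At $V=0$ the same measure gives the integral $\Sigma$ of (4.2) on the light cone,

$$
\sigma(\omega)\equiv u_\mu u_\nu\Sigma_{\mu\nu}=\int d\Phi\,\frac{(k_3^+)^2}{\Delta-\omega}.\tag{6.3}
$$

Let $\beta$ and $V$ have frequencies $\omega_b$ and $\omega_V$, and set $\omega_Y=\omega_b+\omega_V$. To first order in $V$, $\delta\vec\kappa=k_3^+\vec V$ and $\delta\Delta=2\Delta\,k_3^+\,\vec\kappa\cdot\vec V/\vec\kappa^{\,2}$. Averaging over directions in $2-2\epsilon$ transverse dimensions,

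$$
\begin{aligned}
u_\mu Y_{\mu j}&=\frac{4\beta V_j}{f^4}\int d\Phi\,\frac{(k_3^+)^2}{\Delta-\omega_b}\left[1-\frac1{1-\epsilon}\,\frac{\Delta}{\Delta-\omega_Y}\right]\\
&=-\frac{4\beta V_j}{(1-\epsilon)f^4}\left\{\epsilon\,\sigma(\omega_b)+\frac{\omega_Y}{\omega_V}\left[\sigma(\omega_Y)-\sigma(\omega_b)\right]\right\}.
\end{aligned}\tag{6.4}
$$

By (C1), $\eta(\omega)$ equals $-4\sigma(\omega)/f^4$ plus a constant counterterm. The ultraviolet pole of $\sigma$ is therefore independent of $\omega$. From (B5), $\sigma(0)=\Sigma_{00}-\Sigma_{zz}$ has the pole $-2I^2/(3\epsilon)$. As $\epsilon\to0$,

$$
u_\mu Y_{\mu j}=\beta V_j\left\{\frac83\,\xi^2+\frac{\omega_Y}{\omega_V}\left[\eta(\omega_Y)-\eta(\omega_b)\right]\right\}.\tag{6.5}
$$

The second term vanishes in the soft limit. For comparison, in a plane wave $W=v\cdot V/v\cdot u$, and (4.8) gives

$$
u_\mu Y_{\mu j}\approx-8\xi^2\beta\int_{\hat k}v_j\,(v\cdot V)=\tfrac83\,\xi^2\beta V_j .
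$$

The two calculations agree, although this coefficient came from Landau damping in sec. IV and from an ultraviolet pole here.

For the decay we set $\omega_b=\omega$, $\omega_V=-\omega_2$ and $\omega_Y=\omega_1$. No cut is crossed in $\omega_V$, since a free pion cannot absorb a real photon. In the soft limit this assignment contributes $\frac43(\mathcal C/f)\,\xi^2\omega\omega_1$ to (5.6), which fixes the normalization. Adding the term with the photons exchanged,

$$
\mathcal M_{+-}=\frac{\mathcal C\,\omega}{2f}\left\{\frac83\xi^2(\omega_1-\omega_2)+\frac{\omega_1^2}{\omega_2}\left[\eta(\omega)-\eta(\omega_1)\right]-\frac{\omega_2^2}{\omega_1}\left[\eta(\omega)-\eta(\omega_2)\right]\right\}.\tag{6.6}
$$

This is the complete on-shell amplitude at two loops, for any $\omega_i/T$ within the range of the chiral expansion. The function $\eta$ is the complex two loop dispersion relation studied in [10,11]. The low energy constants cancel in its differences.

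## VII. Conclusions

The anomaly does not determine the thermal amplitude for $\pi^0\to\gamma\gamma$. Through order $T^4$, however, chiral symmetry determines $f_t\,g$ in terms of $T/f$ alone. The common $T^2$ dependence of $g$ and $f_t$ comes from a single tadpole, and ends at two loops. At that order one coupling also stops being enough, since the bath allows photons of opposite helicity.

Our results are coefficients in the loop expansion, and they describe a collisionless gas. Thermal pions collide at a rate $\sim T^5/f^4$ [18]. We estimate that for time dependent fields, collisions matter less than the terms computed here when $\omega\gg T^3/f^2$. For $T\ll f$ this is compatible with $\omega\ll T$.

We have evaluated $g$ at two loops only for soft, massless pions. For hard momenta it requires the full integral (4.3). The two loop amplitude at the physical pion mass remains to be computed.

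## Appendix A: The soft limit at two loops

Write $V\cdot(2K+P)=V\cdot K+V\cdot(K+P)$ in (4.3), and attach each term to its own propagator. In the variable $y=ik_0$, each of the three factors is then a superposition of simple poles at $y_a=w_a-\nu_a$, where

$$
(\nu_1,\nu_2,\nu_3)=(0,\,iP_0,\,-iQ_0).
$$

For the propagators, $w_1=\pm k$ and $w_2=\pm|\vec k+\vec p|$. For $H$, the energy $w_3$ is integrated against a spectral density. Subtraction polynomials in $H$ give sums with two poles, which are treated in the same way.

Let $N(w)=\frac12\coth(w/2T)$, $y_{ab}=y_a-y_b$ and $\nu_{ab}=\nu_a-\nu_b$. Denote the first and second divided differences of $N$ at the points $w_a$ by $N_{ab}$ and $N_{123}$. Since $N(y_a)=N(w_a)$, the frequency sum is exactly

$$
\begin{aligned}
-T\sum_{k_0}\prod_{a=1}^3\frac1{y-y_a}
&=\frac1{y_{13}}\left[\frac{N(w_1)-N(w_2)}{y_{12}}-\frac{N(w_2)-N(w_3)}{y_{23}}\right]\\
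&=N_{123}+\frac{\nu_{12}N_{12}}{y_{12}\,y_{13}}+\frac{\nu_{13}N_{123}}{y_{13}}-\frac{\nu_{23}N_{23}}{y_{13}\,y_{23}} .
\end{aligned}\tag{A1}
$$

We now continue the $\nu_a$ to soft real frequencies, and consider first $k\sim T$.

The first term is the sum at zero external frequency. As $\vec p,\vec q\to0$ it gives the value in constant fields.

The second term is of leading order only when $w_1$ and $w_2$ have the same sign, so that $y_{12}$ is soft. The factor $\nu_{12}N_{12}/y_{12}$ is the one which produces the nonlocal term in (3.3). The integral of $1/y_{13}$ over $w_3$ rebuilds $H(K-Q)$ with $K$ on shell. By (4.5), this equals the on-shell value of $H$ up to relative order $Q/T$, times a logarithm.

The last two terms have an explicit soft factor. It could be compensated only by a linear divergence of the $w_3$ integral, where $y_{13}$ and $y_{23}$ vanish together at the light cone. By (4.5), the spectral density of $H$ vanishes there linearly, up to a logarithm. The integrals therefore grow at most as powers of a logarithm, and these terms are suppressed by $P/T$.

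In the region $k\sim P$ we have $H\sim PT^2$. The integral in (4.3) is then of order $T\,P^3\cdot P^{-3}\cdot PT^2=PT^3$, which is also subleading.

For $\Sigma(Q)$ there are only two poles, and the sum is $N_{13}(1+\nu_{13}/y_{13})$. The spectral density of $\Gamma$ is at most logarithmic at the light cone. Hence $\Sigma(Q)=\Sigma(0)+O(QT^3)$, up to logarithms, and the last term of (4.3) contributes only to the value in constant fields.

## Appendix B: Two loop integrals

At zero external momentum, massless two loop sum-integrals factorize into one loop ones [19]. We derive the two cases we need.

Let $P_a=(m_a,\vec p_a)$ with $P_1+P_2+P_3=0$. Set $D_a=P_a^2$ and $\vec r=m_3\vec p_1-m_1\vec p_3$. Then

$$
\begin{aligned}
2\vec r\cdot\vec p_1&=(2m_3+m_1)D_1-m_1(D_2-D_3),\\
-2\vec r\cdot\vec p_2&=(2m_3+m_2)D_2-m_2(D_1-D_3),\\
-2\vec r\cdot\vec p_3&=(m_1-m_2)D_3+m_3(D_1-D_2).
\end{aligned}\tag{B1}
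$$

For constant $V$ and $b$, take $P_1=K-V$ and $P_3=L$. The three pion diagram is

$$
Y_{\mu\nu}=\frac4{f^4}\int_{K,L}\frac{P_{1[\mu}P_{3\nu]}\;P_3\cdot b}{D_1D_2D_3}.\tag{B2}
$$

A spatial $V$ is removed by a shift of $\vec k$. For $V=V_0n$, rotational invariance leaves only

$$
Y_{0j}=\frac{4b_j}{d\,f^4}\int_{K,L}\frac{-\vec r\cdot\vec p_3}{D_1D_2D_3}.
$$

Insert the last line of (B1). The terms proportional to $m_3$ are odd and sum to zero. In the remainder we use $\int m_1/D_1=-\int m_2/D_2=\langle J_0\rangle/2$. To first order in $V_0$,

$$
Y_{0j}=\frac{2I\langle J_0\rangle}{d\,f^4}\,b_j .\tag{B3}
$$

With $\langle J_0\rangle=-4IV_0$ from (3.3), this is (4.6).

For $\Sigma_{00}(0)$ we set $V=0$. At fixed $\vec p_3$, the integral of $\partial/\partial\vec p_1\cdot[m_3\vec r/(D_1D_2D_3)]$ vanishes. The first two lines of (B1) then give

$$
(d-3)\,\Sigma_{00}=-\int_{K,L}m_3\left[\frac{m_1}{D_1^2}\left(\frac1{D_3}-\frac1{D_2}\right)+(1\leftrightarrow2)\right]=-2I\int_K\frac{k_0^2}{K^4}.\tag{B4}
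$$

The last integral is $(1-d/2)I$, and the trace of $\Sigma$ is $I^2$. Therefore

$$
\Sigma_{00}(0)=\frac{d-2}{d-3}\,I^2,\qquad \Sigma_{ij}(0)=\frac{\delta_{ij}}d\left(I^2-\Sigma_{00}(0)\right).\tag{B5}
$$

## Appendix C: The pion decay constant

The two loop decay constant is due to Toublan [11]. We rederive it here, which also tests our choice of fields and (B5).

The quadratic action is $\frac12\int b_\mu Z_{\mu\nu}b_\nu$, and it receives three corrections:

- The last term of (2.2) gives $-2\langle|\phi|^2\rangle\delta_{\mu\nu}$. The quartic vertex multiplies the kinetic term of $\phi$ by $1+I/f^2$, so $\langle|\phi|^2\rangle=I(1-I/f^2)$.
- Two insertions of (4.1) give $-4\Sigma_{\mu\nu}/f^2$.
- The euclidean vertices $-l_1(\partial_\mu U\cdot\partial_\mu U)^2-l_2(\partial_\mu U\cdot\partial_\nu U)^2$ [14] give a tadpole proportional to the traceless tensor $t_{\mu\nu}=\int_KK_\mu K_\nu/K^2$.

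Altogether,

$$
Z_{\mu\nu}(Q)=\left(f^2-2I+\frac{2I^2}{f^2}\right)\delta_{\mu\nu}-\frac4{f^2}\Sigma_{\mu\nu}(Q)-\frac{8(l_1+2l_2)}{f^2}\,t_{\mu\nu}.\tag{C1}
$$

Let $\mu$ be the $\overline{\rm MS}$ scale, $\ell=\ln(\mu/4\pi T)$ and $z_k=\zeta'(-k)/\zeta(-k)$. To first order in $\epsilon$,

$$
I=\frac{T^2}{12}\left[1+2\epsilon(\ell+1+z_1)\right],\qquad t_{00}=-\frac{\pi^2T^4}{30}\left[1+2\epsilon(\ell+1+z_3)\right].\tag{C2}
$$

The renormalized constants of [14] satisfy

$$
l_1+2l_2=l_1^r+2l_2^r-\frac{5}{96\pi^2}\left(\frac1\epsilon+1\right).\tag{C3}
$$

In $Z_{00}$, the pole $T^4/(72f^2\epsilon)$ from $\Sigma_{00}$ cancels against that from (C3). For soft $Q$ we have $Z_{00}=f_t^2$ and $Z_{ij}=f_s^2\delta_{ij}$. The finite parts give (5.2), with

$$
\ln\frac\Lambda T=\ln\frac{\mu}{4\pi T}+2\,\frac{\zeta'(-1)}{\zeta(-1)}-\frac{\zeta'(-3)}{\zeta(-3)}+\frac{48\pi^2}5\left[l_1^r(\mu)+2l_2^r(\mu)\right].\tag{C4}
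$$

This is independent of $\mu$. The pure number in it is $2z_1-z_3-\ln4\pi\simeq0.79$. The corresponding number in eq. (5.2) of [11], obtained partly numerically, is $7/60+0.68$. The two agree to the precision quoted there, and the velocity implied by (5.9) agrees with eq. (5.3) of [11].
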